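\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Boltzmann Equation with a Rough Potential]{Large Oscillation Solutions of the Boltzmann Equation with a Rough External Potential: the Sharp H\"older Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the H\"older regularity of a stationary external force that is needed for the weighted $L^\infty$ stability of the local Maxwellian of the cutoff Boltzmann equation with hard potentials in $\T^3$. If $\nabla\Phi$ has modulus of continuity $o(r\log^2r)$, then data of arbitrarily large amplitude and small relative entropy give global solutions. Under the usual normalization these converge exponentially, with a prefactor polynomial in the amplitude. The earlier theorems assume $\Phi\in C^3$ and have an exponential prefactor. Conversely, we construct one potential, belonging to $C^{1,\alpha}$ for every $\alpha<1$ and having unique characteristics, whose local Maxwellian is nonlinearly unstable.
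\end{abstract}

\maketitle

\section{Introduction}

The density $F(t,x,v)\ge0$ of a dilute gas in $\T^3=\R^3/\mathbb Z^3$, subject to a potential $\Phi(x)$, satisfies
\begin{equation}\label{BE}
\cT F:=\partial_tF+v\cdot\nabla_xF-\nabla\Phi\cdot\nabla_vF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
Here
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B(v-u,\omega)\,[F(u')G(v')-F(u)G(v)]\,d\omega\,du=Q_+(F,G)-Q_-(F,G),
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+v-v'$. We take cutoff hard potentials: $B=|v-u|^\gamma b(\theta)$, where $0\le\gamma\le1$, $\theta$ is the angle between $v-u$ and $\omega$, $0\le b\le C|\cos\theta|$, and $b$ is not a.e.\ zero.

Put $H=|v|^2/2+\Phi$, $\mu=e^{-|v|^2/2}$ and $\mu_E=e^{-H}$. For $F=\mu_E+\sqrt{\mu_E}f$, equation \eqref{BE} reads
\begin{equation}\label{feq}
\cT f+e^{-\Phi}Lf=e^{-\Phi/2}\Gamma(f,f).
\end{equation}
As usual, $\Gamma=\Gamma_+-\Gamma_-$ with $\Gamma_\pm(f,g)=\mu^{-1/2}Q_\pm(\sqrt\mu f,\sqrt\mu g)$, and $L=\nu-K$, where $\nu\sim\br v^\gamma$, $K=K_2-K_1$ and
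\[
K_1f=\Gamma_-(f,\sqrt\mu),\qquad K_2f=\Gamma_+(f,\sqrt\mu)+\Gamma_+(\sqrt\mu,f).
\]

Let $\cN$ be the span of $1$, $H$ and the functions $e\cdot v$ for which $e\cdot\nabla\Phi\equiv0$. The integrals $\iint\phi F$ with $\phi\in\cN$ are conserved. They are the mass, the energy and the momentum in the degenerate directions. Convergence to $\mu_E$ therefore requires
\begin{equation}\label{norm}
\iint\phi\,(F_0-\mu_E)\,dv\,dx=0\qquad\text{for all }\phi\in\cN .
\end{equation}
The relative entropy $\cE(F)=\iint\{F\log(F/\mu_E)-F+\mu_E\}$ satisfies
\begin{equation}\label{ent}
\cE(F(t))+\int_0^t\!\!\iiiint B\Big(\sqrt{F(u')F(v')}-\sqrt{F(u)F(v)}\Big)^2d\omega\,du\,dv\,dx\,ds\le\cE(F_0).
\end{equation}
We measure perturbations by $\|f\|_\beta=\|\br v^\beta f\|_{L^\infty_{x,v}}$.

Kim \cite{Kim} proved the asymptotic stability of $\mu_E$ for large $\Phi\in C^3$ and small $\|f_0\|_\beta$, using Guo's $L^2$--$L^\infty$ method \cite{Guo1,Guo2}. Without a force, solutions of large amplitude were constructed by Duan, Huang, Wang and Yang \cite{DHWY}. See \cite{DW,DKL} for bounded domains and \cite{HJKLP} for a recent conditional large data theory. G.~Wang and Y.~Wang \cite{WW} allowed both the potential and the amplitude to be large. They assume $\Phi\in C^3$, $\beta\ge4$, \eqref{norm}, $\|f_0\|_\beta\le A_0$ and $\|f_0\|_{L^2}$ small, and obtain a global solution with
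\[
\|f(t)\|_\beta\le CA_0^2e^{CA_0^2}e^{-\lambda t}.
\]
J.~Kim and Lee \cite{KL} proved an analogue with diffuse reflection and small relative entropy, again for $\Phi\in C^3$ and with an exponential prefactor.

The proofs in \cite{Kim,WW,KL} change variables from the velocity of a particle to its position at an earlier time. The Jacobian is controlled by Asano's theorem \cite{Asano}. This needs a differentiable flow, and so excludes, for example, the Newtonian potential of a general bounded density. We ask how regular the force has to be. Our assumption is
\begin{equation}\label{hyp}
|\Phi|\le M,\qquad|\nabla\Phi(x)-\nabla\Phi(y)|\le\varpi(|x-y|),\qquad\lim_{r\to0}\frac{\varpi(r)}{r\log^2r}=0,
\end{equation}
with $\varpi$ bounded and nondecreasing. It holds for every Lipschitz or log-Lipschitz force, in particular whenever $\Delta\Phi\in L^\infty$.

\begin{theorem}\label{thmA}
Let $\beta>3$ and assume \eqref{hyp}. There are an absolute constant $N$ and constants $C,\lambda>0$, depending only on $B,\beta,M,\varpi$, with the following property. For each $A_0\ge1$ there is $\kappa_0=\kappa_0(B,\beta,M,\varpi,A_0)>0$ such that, if
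\[
F_0\ge0,\qquad\|f_0\|_\beta\le A_0,\qquad\cE(F_0)\le\kappa_0,
\]
then \eqref{BE} has a unique global mild solution $F\ge0$. It obeys the conservation laws and \eqref{ent}, and
\begin{equation}\label{stab}
\|f(t)\|_\beta\le CA_0^N\|f_0\|_\beta\,e^{-\lambda t}+C\sqrt{\cE(F_0)}.
\end{equation}
If \eqref{norm} holds as well, then
\begin{equation}\label{decay}
\|f(t)\|_\beta\le CA_0^N\|f_0\|_\beta\,e^{-\lambda_\Phi t},
\end{equation}
where $\lambda_\Phi>0$ may depend on $\Phi$ but not on the data.
\end{theorem}

Since $\cE(F_0)\le\|f_0\|_{L^2}^2$, this contains the theorem of \cite{WW}. The next theorem shows that no H\"older condition of exponent less than one can replace \eqref{hyp}, even for small potentials and small data.

\begin{theorem}\label{thmB}
There is $\Phi\in\bigcap_{\alpha<1}C^{1,\alpha}(\T^3)$, with a unique characteristic through every point, such that the following holds for every $\beta>3$. There are $\delta>0$, times $t_n\to\infty$, and solutions $F_n\ge0$ of \eqref{BE} on $[0,t_n]$ whose data satisfy \eqref{norm}, such that
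\[
\|f_n(0)\|_\beta\to0,\qquad\|f_n(t_n)\|_\beta\ge\delta .
\]
For any given $\alpha<1$, the norm $\|\Phi\|_{C^{1,\alpha}}$ can be taken arbitrarily small.
\end{theorem}

The $L^2$ norms and the entropies of these data also tend to zero. Hence, for $0<\alpha\le1$, the theorem of \cite{WW} holds for all potentials in $C^{1,\alpha}$ if and only if $\alpha=1$. We do not locate the threshold among the moduli that lie between $r\log^2r$ and all the powers $r^\alpha$.

The proof of Theorem \ref{thmA} uses no Jacobian. Velocity averaging \cite{DL} gains a fixed amount of regularity at each collision, while the flow loses arbitrarily little. After fifteen collisions one reaches $L^\infty$. As a result, the solution stays close to its fifteenth Picard iterate, which is global and decays for data of any size. This comparison replaces the Gronwall argument of \cite{DW,WW}. We keep the loss term on the left as in those papers, use the entropy as in \cite{Guo2,DHWY}, and obtain the decay from a nonlinear version of the compactness argument in \cite{Kim}.

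For Theorem \ref{thmB} we build a potential that focuses most of the trajectories issuing from a line segment, with their different speeds, onto finitely many other segments. Iterating, we separate in space the terms of the Duhamel series that have different collision histories. Their signs can then be chosen independently, which destroys the cancellation in $K$. The basic element is a stiff harmonic channel. It rests on the classical ideas of strong constraining forces \cite{RU} and of adiabatic invariance to all orders \cite{Len}. The passage from linear to nonlinear instability adapts \cite[Theorem 5.1.5]{Henry}.

Section \ref{s2} collects facts on the flow and the collision operator, and Section \ref{s3} proves Theorem \ref{thmA}. Section \ref{s4} constructs the focusing potentials, and Section \ref{s5} proves Theorem \ref{thmB}. Local existence is treated in the appendix.

\medskip
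\noindent{\bf Notations.} We write $\br v=(1+|v|^2)^{1/2}$, $\hat v=v/|v|$, $\nu_E=e^{-\Phi}\nu$ and $|g|_\nu=\|\sqrt\nu g\|_{L^2_v}$. The inner product of $L^2_v$ is $(\cdot,\cdot)$, and $\mathbf P$ is the orthogonal projection onto $\ker L$. A mild solution is an $F\ge0$ that satisfies \eqref{BE} along almost every characteristic, with $\|f(t)\|_\beta$ locally bounded. Positive constants $C,c$ may change from line to line.

\section{Preliminaries}\label{s2}

\subsection{Characteristics}
Call $\Phi\in C^1(\T^3)$ \emph{admissible} if $\dot X=V$, $\dot V=-\nabla\Phi(X)$ has exactly one solution $Z_t(x,v)=(X_t,V_t)$ from each initial point. By the Arzel\`a--Ascoli theorem, $Z_t(x,v)$ is continuous in $(t,x,v)$ and in the admissible potential, for the $C^1$ topology. Mollifying $\Phi$, we see that $Z_t$ preserves $H$ and Lebesgue measure. In particular $\br{V_t}\sim\br v$.

The next lemma exploits the second order form of the equation, as is done for the Vlasov--Poisson system in \cite{Miot,Iac,CISS}.

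\begin{lemma}\label{flow}
Under \eqref{hyp}, $\Phi$ is admissible. Two trajectories that start at distance at most $r\le1$ stay within $C_Tr^{31/32}$ of each other for $|t|\le T$.
\end{lemma}

\begin{proof}
Fix $\e>0$ and put $l=\e\log(1/r)$. For small $r$ we have $\varpi(d)\le l^2(d+r)$ for all $d\ge0$. To see this, treat separately $d\le r$, $r\le d\le d_0$ and $d\ge d_0$, where $\varpi(d)\le\e^2d\log^2d$ on $(0,d_0]$. Hence $y=l(|X-\tilde X|+r)+|V-\tilde V|$ satisfies $|\dot y|\le ly$, so that $y\le3l\,r^{1-\e T}$. Take $\e T=1/64$. Letting $r\to0$ also gives uniqueness, and the triangle inequality covers the remaining $r\le1$.
\end{proof}

We have $(\partial_t+v\cdot\nabla_x)g=\cT g+\operatorname{div}_v(g\nabla\Phi)$. The averaging lemma of DiPerna and Lions \cite{DL} thus gives, for $\psi\in C_c^\infty(\R^3)$,
\begin{equation}\label{avg}
\Big\|\int g\psi\,dv\Big\|_{H^{1/4}(\R\times\T^3)}\le C_\psi(1+\|\nabla\Phi\|_{L^\infty})\big(\|g\|_{L^2_{t,x,v}}+\|\cT g\|_{L^2_{t,x,v}}\big).
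\end{equation}

\subsection{Useful inequalities}
We recall some classical facts \cite{Glassey,Guo1}. The operators $K_1,K_2$ are compact on $L^2_v$. Their kernels are symmetric and even in $(v,u)$, and have the form
\[
k_1=c|v-u|^\gamma\sqrt{\mu(v)\mu(u)},\qquad
k_2(v,v+a)=\int_{a^\perp}\mathsf q(|a|,|y|)\sqrt{\mu(v+y)\mu(v+a+y)}\,dy,
\]
with $0\le\mathsf q\le C|a|^{-1}(|a|+|y|)^{\gamma-1}$. They satisfy
\begin{equation}\label{grad}
k_i(v,u)\le\frac{Ce^{-c|v-u|^2}}{|v-u|},\qquad\int k_i(v,u)\br u^{-s}du\le C_s\br v^{-s-1}\quad(s\ge0).
\end{equation}
Put $k=k_2-k_1$. By these formulas and dominated convergence, $v\mapsto k(v,\cdot)$ is bounded and continuous with values in $L^1$. By \eqref{grad}, every kernel dominated by $|k|$ defines a compact operator on $L^2_v$. We also use
\begin{equation}\label{coer}
(Lg,g)\ge c|(I-\mathbf P)g|_\nu^2,\qquad|(\Gamma(g_1,g_2),g_3)|\le C|g_1|_\nu|g_2|_\nu|g_3|_\nu ,
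\end{equation}
and the following form of the gain estimate of \cite{DW}:
\begin{equation}\label{gain}
\Gamma_+(\br\cdot^{-s},\br\cdot^{-s})(v)\le C_s\br v^{-s-1}\qquad(s>2).
\end{equation}
To prove \eqref{gain}, note that $\br v^s\br{v'}^{-s}\br{u'}^{-s}\le C(\br{v'}^{-s}+\br{u'}^{-s})$. Under $|\cos\theta|\,d\omega$, both $v'$ and $u'$ are uniformly distributed on a sphere of diameter $|v-u|$. The mean of $\br\cdot^{-s}$ on such a sphere is at most $C\br{v-u}^{-2}$. It remains to integrate against $|v-u|^\gamma\sqrt{\mu(u)}$.

To treat small and large data together, we allow a parameter $\delta\in(0,1]$ and write $F=\mu_E+\delta\sqrt{\mu_E}f$. Then \eqref{BE} becomes
\begin{equation}\label{RS}
\cT f+R[f]f=S[f],
\end{equation}
where
\[
R[f]=\iint B\,F(u)\,d\omega\,du,\qquad S[f]=e^{-\Phi}Kf+\delta e^{-\Phi/2}\Gamma_+(f,f).
\]
We have $R[0]=\nu_E$ and, uniformly in $\delta$,
\begin{equation}\label{RSb}
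\|S[f]\|_\beta\le C(\|f\|_\beta+\|f\|_\beta^2),\qquad|R[f]-R[g]|\le C\nu_E\int\mu^{1/4}|f-g|\,du .
\end{equation}

\begin{lemma}\label{cont}
If $\|f\|_\beta,\|g\|_\beta\le A$ and $\e>0$, then
\[
\br v^\beta|S[f]-S[g]|\le\e+C_{A,\e}\int|f-g|\,du .
\]
\end{lemma}

\begin{proof}
By \eqref{grad} and \eqref{gain}, the left side is at most $C_A\br v^{-1}$, so we may assume that $v$ is bounded. Large $|u|$ contribute at most $\e/2$ to the term with $\Gamma_+$. In the rest of that term $u'$ and $v'$ are bounded, so $|f|,|g|\le C_{A,\e}\sqrt\mu$ at these points. What remains is thus at most $C_{A,\e}(K_1+K_2)|f-g|$. Remove a small ball around $u=v$ and apply the first bound in \eqref{grad}.
\end{proof}

\section{Global Stability}\label{s3}

In this section \eqref{hyp} holds, and constants depend on $\Phi$ only through $M$ and $\varpi$ unless we say otherwise. In Sections \ref{s31}--\ref{s33} we work with \eqref{RS} and assume $F_0\ge0$ and $\|f_0\|_\beta\le A$, where $A\ge1$. No constant depends on $\delta$.

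\subsection{Entropy and Picard iterates}\label{s31}
From $(\sqrt s-1)^2\le s\log s-s+1\le(s-1)^2$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{pinsker}
\|F-\mu_E\|_{L^1}\le C\big(\sqrt{\cE(F)}+\cE(F)\big),\qquad\cE(F)\le\delta^2\|f\|_{L^2}^2 .
\end{equation}
Put $\lambda_0=\frac14e^{-M}\inf\nu$.

\begin{lemma}\label{lin}
Let $E\ge1$ and $\cT g+Rg=S$ on $[0,T]$. Suppose that
\[
R\ge\max\{0,\nu_E(1-Ee^{-\lambda_0t})\},\qquad\|S(t)\|_\beta\le Ee^{-\lambda_0t},\qquad\|g(0)\|_\beta\le E .
\]
Then $\|g(t)\|_\beta\le CE^3e^{-\lambda_0t}$, with $C$ independent of $T$.
\end{lemma}

\begin{proof}
We have $R\ge2\lambda_0$ once $e^{\lambda_0t}\ge2E$. Hence $\exp(-\int_s^tR)\le4E^2e^{-2\lambda_0(t-s)}$ along characteristics. Insert this in Duhamel's formula.
\end{proof}

Define $f^0=0$ and
\begin{equation}\label{picard}
\cT f^{j+1}+R[f^j]f^{j+1}=S[f^j],\qquad f^{j+1}(0)=f_0 .
\end{equation}
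The corresponding densities solve $\cT F^{j+1}+R[f^j]F^{j+1}=Q_+(F^j,F^j)$, so they are nonnegative. Lemma \ref{lin} and \eqref{RSb} give, by induction,
\begin{equation}\label{picb}
\|f^j(t)\|_\beta\le C_jA^{6^j}e^{-\lambda_0t}\qquad(t\ge0).
\end{equation}

\subsection{$L^\infty_xL^1_v$ estimate}
For $T>0$ and $0\le\psi\in C_c^\infty(\R^3)$, define on $\R\times\T^3$
\[
\cA\rho(t,x)=\int_0^T\!\!\int\psi(v)\,\rho(t-s,X_{-s}(x,v))\,dv\,ds .
\]

\begin{lemma}\label{smooth}
$\|\cA^{15}\rho\|_{L^\infty}\le C_{T,\psi}\|\rho\|_{L^8}$.
\end{lemma}

\begin{proof}
The flow preserves $H$ and measure, so $\cA$ is bounded on every $L^p$. Let $\Delta_h$ be the difference operator for a translation $h$ of $(t,x)$ with $|h|\le1$.

Take a compactly supported cutoff $\phi(H)$ equal to one for $v\in\operatorname{supp}\psi$, and put $g=\phi(H)\int_0^T\rho(t-s,X_{-s})\,ds$. Then
\[
\cT g=\phi(H)[\rho(t,x)-\rho(t-T,X_{-T})],
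\]
and \eqref{avg} gives $\|\Delta_h\cA\rho\|_{L^2}\le C|h|^{1/4}\|\rho\|_{L^2}$. Interpolation with $L^\infty$ yields
\begin{equation}\label{A1}
\|\Delta_h\cA\rho\|_{L^8}\le C|h|^{1/16}\|\rho\|_{L^8}.
\end{equation}
For smooth $\rho$ we have $|\rho(a)-\rho(a')|\le C|a-a'|(G(a)+G(a'))$, where $G$ is the maximal function of $|\nabla_{t,x}\rho|$; see \cite{Haj}. Lemma \ref{flow} and the bound $\|\cA G\|_{L^8}\le C\|\nabla_{t,x}\rho\|_{L^8}$ give
\begin{equation}\label{A2}
\|\Delta_h\cA\rho\|_{L^8}\le C|h|^{31/32}\|\nabla_{t,x}\rho\|_{L^8}.
\end{equation}

Let $[\rho]_s=\|\rho\|_{L^8}+\sup_h|h|^{-s}\|\Delta_h\rho\|_{L^8}$ for $0\le s<1$. The mollification $\rho_r$ at scale $r\le1$ satisfies
\[
\|\rho-\rho_r\|_{L^8}+r\|\nabla_{t,x}\rho_r\|_{L^8}\le Cr^s[\rho]_s .
\]
Apply \eqref{A1} to $\rho-\rho_r$ and \eqref{A2} to $\rho_r$, with $r=|h|^{29/32}$. We obtain
\[
[\cA\rho]_{\frac1{16}+\frac{29}{32}s}\le C[\rho]_s .
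\]
Starting from $s=0$, fifteen steps lead to $s=\frac23\big(1-(29/32)^{15}\big)>\frac12$. In four dimensions the Besov space $B^s_{8,\infty}$ embeds in $L^\infty$ for $s>\frac12$.
\end{proof}

\begin{lemma}\label{compare}
Given $A,A_1,T,\e>0$, there is $\kappa>0$ with the following property. If $f$ solves \eqref{RS} on $[0,T']\subset[0,T]$, with $\|f(t)\|_\beta\le A_1$ and $\cE(F_0)\le\kappa\delta^2$, then $\int|f-f^{15}|\,dv\le\e$ a.e.\ on $[0,T']\times\T^3$.
\end{lemma}

\begin{proof}
Let $\rho_j=\mathbf 1_{[0,T']}(t)\int|f-f^j|\,dv$. The difference $f-f^{j+1}$ vanishes initially, and
\[
(\cT+R[f])(f-f^{j+1})=S[f]-S[f^j]-(R[f]-R[f^j])f^{j+1}.
\]
By Lemma \ref{cont}, \eqref{RSb} and \eqref{picb}, the right side is bounded by $\eta+C_\eta\rho_j$ for any $\eta>0$. Integrate along characteristics, using $R[f]\ge0$, and then over a large ball in $v$. The complement of the ball contributes little, because $\beta>3$. So for each $\eta_j>0$ there is $\psi_j$ such that
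\[
\rho_{j+1}\le\eta_j+\cA_j\rho_j ,
\]
where $\cA_j$ is the operator with weight $\psi_j$. Choose $\eta_{14},\eta_{13},\dots,\eta_0$ in this order, each small in terms of the weights already chosen. With $\psi=\sum\psi_j$ we get
\[
\rho_{15}\le\e/2+\cA^{15}\rho_0\le\e/2+C\|\rho_0\|_{L^8}.
\]
Now $\rho_0\le CA_1$. By \eqref{ent} and \eqref{pinsker}, $\int\rho_0\,dx\le\eta+C_\eta\sqrt\kappa$ for any $\eta>0$ and $\kappa\le1$. Hence $\|\rho_0\|_{L^8}\to0$ uniformly as $\kappa\to0$.
\end{proof}

\subsection{$L^\infty$ estimate}\label{s33}

\begin{proposition}\label{step}
Let $N=6^{16}$. There is $C_1\ge1$ and, for each $A\ge1$, there is $\kappa(A)>0$ such that the following holds. If $\cE(F_0)\le\kappa(A)\delta^2$, then the solution exists up to the time $T(A)=\lambda_0^{-1}\log(2C_1A^N)$, and
\[
\|f(t)\|_\beta\le C_1A^Ne^{-\lambda_0t}\qquad(0\le t\le T(A)).
\]
In particular $\|f(T(A))\|_\beta\le\frac12$.
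\end{proposition}

\begin{proof}
Suppose first that, on some interval $[0,T']$,
\begin{equation}\label{close}
\br v^\beta|S[f]-S[f^{15}]|+\nu_E^{-1}|R[f]-R[f^{15}]|\le e^{-\lambda_0t}.
\end{equation}
By \eqref{RSb} and \eqref{picb}, Lemma \ref{lin} applies to $f$ with $E=CA^{2\cdot6^{15}}$. This gives the asserted bound on $[0,T']$ and fixes $C_1$.

Let $C_0$ be the constant of Theorem \ref{local}, and make the a priori assumption $\|f(t)\|_\beta\le A_1:=C_0C_1A^N$ on $[0,T']\subset[0,T(A)]$. By Lemma \ref{compare}, Lemma \ref{cont} and \eqref{RSb}, inequality \eqref{close} holds if $\kappa(A)$ is small. Thus in fact $\|f(t)\|_\beta\le C_1A^N$. Theorem \ref{local} then extends the solution, and the a priori assumption, by a time depending only on $A$. Finitely many steps reach $T(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We return to $F=\mu_E+\sqrt{\mu_E}f$, and may assume $f_0\ne0$.

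\emph{Step 1: existence and \eqref{stab}.} Suppose that $\|f_0\|_\beta\le1$ and $\cE(F_0)\le\kappa(1)$. Put
\[
\delta_n=\max\big\{2^{-n}\|f_0\|_\beta,\ (\cE(F_0)/\kappa(1))^{1/2}\big\}.
\]
Apply Proposition \ref{step} with $A=1$ to $f/\delta_n$, starting at time $nT(1)$. By induction and \eqref{ent}, $\|f(nT(1))\|_\beta\le\delta_n$, and $\|f\|_\beta\le C_1\delta_n$ on the next interval. This proves \eqref{stab} with $\lambda=\log2/T(1)\le\lambda_0$. If $1<\|f_0\|_\beta\le A_0$, first apply the proposition with $\delta=1$ and $A=A_0$, and note that $e^{\lambda T(A_0)}\le2C_1A_0^N$. So $\kappa_0=\min\{\kappa(1),\kappa(A_0)\}$ suffices here.

\emph{Step 2: rigidity.} Let $\phi=a+\mathbf b\cdot v+c|v|^2$ have bounded coefficients on $(0,1)\times\T^3$, and let $\cT\phi=0$. We claim that $\phi\in\cN$. Comparing powers of $v$ gives, in the sense of distributions,
\[
\nabla c=0,\quad 2\partial_tc\,\delta_{ij}+\partial_i\mathbf b_j+\partial_j\mathbf b_i=0,\quad\partial_t\mathbf b+\nabla a=2c\nabla\Phi,\quad\partial_ta=\mathbf b\cdot\nabla\Phi .
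\]
Averaging the second equation over $\T^3$ shows that $c$ is constant. The same equation then shows that $\mathbf b$ is independent of $x$. Averaging the third shows that $\mathbf b$ is constant, so $a=2c\Phi+a_0(t)$. Averaging the fourth gives $a_0'=0$, and then $\mathbf b\cdot\nabla\Phi=0$.

\emph{Step 3: contraction.} Fix a small $\delta_0$, depending only on $B,\beta,M,\varpi$. We claim that there is $T_\Phi$ such that
\begin{equation}\label{half}
\|f(T_\Phi)\|_\beta\le\tfrac12\|f_0\|_\beta\quad\text{whenever \eqref{norm} holds and }\|f_0\|_\beta\le\delta_0 .
\end{equation}
Otherwise there are such solutions with $\|f_n(0)\|_\beta=\delta_n\le\delta_0$ and $\|f_n(2n)\|_\beta>\delta_n/2$. By \eqref{pinsker} and \eqref{stab}, their entropies are at most $C\delta_n^2$, and $\|f_n(t)\|_\beta\le C\delta_n$. Choose $(s_n,s_n+1)\subset(0,n)$ on which the dissipation in \eqref{ent} is at most $C\delta_n^2/n$. On $(0,1)$, the functions $g_n=f_n(s_n+\cdot)/\delta_n$ satisfy
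\[
\cT g_n=q_n:=-e^{-\Phi}Lg_n+\delta_ne^{-\Phi/2}\Gamma(g_n,g_n).
\]
By the Cauchy--Schwarz inequality, $\sqrt{\mu_E}\,q_n=Q(F_n,F_n)/\delta_n\to0$ in $L^1$. Since $|q_n|\le C\br v^{1-\beta}$, also $q_n\to0$ in $L^2$. By \eqref{avg} and $|g_n|\le C\br v^{-\beta}$, we may assume that $\mathbf Pg_n$ converges in $L^2$. We may also assume $\delta_n\to\delta$. Multiply $q_n-q_l$ by $g_n-g_l$ and use \eqref{coer}:
\[
c\iint|g_n-g_l|_\nu^2\,dx\,dt\le C\delta_0\iint|g_n-g_l|_\nu^2\,dx\,dt+o(1).
\]
For small $\delta_0$ it follows that $g_n\to g$ in $L^2$, with $\cT g=0$ and $Lg=\delta e^{\Phi/2}\Gamma(g,g)$.

If $\delta=0$, put $\phi=g/\sqrt{\mu_E}$. If $\delta>0$, then $F=\mu_E+\delta\sqrt{\mu_E}g\ge0$ satisfies $Q(F,F)=0$. So $F$ is a local Maxwellian whose moments are close to those of $\mu_E$, and we put $\phi=\log(F/\mu_E)$. In both cases Step 2 gives $\phi\in\cN$, and \eqref{norm} gives $\iint\phi g\sqrt{\mu_E}=0$. As $\phi$ and $g$ have the same sign, $g=0$.

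Hence $\cE(F_n(t))\le\|f_n(t)\|_{L^2}^2=o(\delta_n^2)$ at some time $t\le n$. Applying \eqref{stab} from that time gives $\|f_n(2n)\|_\beta=o(\delta_n)$, a contradiction.

\emph{Step 4: decay.} Iterating \eqref{half} and using \eqref{stab}, we get \eqref{decay} with $A_0=1$ and some $\lambda_\Phi\in(0,\lambda]$ whenever $\|f_0\|_\beta\le\delta_0$. For larger data, decrease $\kappa_0$ so that the last term in \eqref{stab} is at most $\delta_0/2$. The first term dominates until the time $t_0$ at which it equals $\delta_0/2$. After $t_0$ the small data estimate applies. Since $\delta_0e^{\lambda_\Phi t_0}\le CA_0^N\|f_0\|_\beta$, this proves \eqref{decay}. \qed

\section{Focusing Potentials}\label{s4}

This section concerns only Newton's equation $\ddot x=-\nabla\Psi$. We use coordinates $(z,y)$, with $y\in\R$ or $y\in\R^2$. A \emph{ray} is a trajectory with $\dot z>0$, written as a graph $y(z)$. A \emph{line} is an affine function $\ell(z)$. Rays enter the region under consideration with bounded slopes and with speeds in a fixed compact subset of $(0,\infty)$. Lines have bounded slopes.

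There is one large integer parameter $m$. All statements are for $m$ large, and $o(\cdot)$ refers to $m\to\infty$. Constants may depend on any fixed quantity, including exponents, but not on $m$. In Lemmas \ref{guide}--\ref{sort}, the transversal lengths $\rho,r,w,d$ are $O(m^{-100})$ and are bounded below by a fixed power of $1/m$.

A ray is \emph{$\rho$-close} to $\ell$ at a given $z$ if
\[
|y-\ell|+m^{-6}|y'-\ell'|\le\rho .
\]
A free flight of bounded length multiplies $\rho$ by at most $Cm^6$. A \emph{device of size $d$} is a smooth potential, supported in the interior of a slab $z_0\le z\le z_1$, such that $|\nabla^j\Psi|\le Cm^{12}d^{2-j}$ for $j=0,1,2$. It satisfies
\begin{equation}\label{size}
\|\Psi\|_{C^{1,\alpha}}\le Cm^{12}d^{1-\alpha}.
\end{equation}
Devices with disjoint supports can be added. A \emph{beam} is a finite measure on entering rays. The word \emph{most} means all but a fraction $\e$, where $\e>0$ is arbitrary and fixed. A device may depend on the beam.

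\subsection{Harmonic channels}
Let $h=m^{-3}$. On a slab $[z_0,z_0+h]$, let $\vartheta$ be a fixed smooth nondecreasing function of $(z-z_0)/h$, equal to $0$ on the first third and to $1$ on the last third.

\begin{lemma}\label{guide}
The following devices exist in a slab of length $h$. In both cases the rays described stay inside the indicated tube.

{\rm(a)} Let $|\ell_1-\ell_0|\le d$ on the slab, $Y=\ell_0+\vartheta(\ell_1-\ell_0)$, and $\rho+m^{-6}d=o(w)$. There is a device of size $w$, supported in $|y-Y|<w$, such that rays entering $\rho$-close to $\ell_0$ leave $C\rho$-close to $\ell_1$.

{\rm(b)} Fix $\e>0$. There is a device of size $r$, supported in $|y-\ell|<(1+\e)r$, such that rays entering with $|y-\ell|\le r$ and $|y'-\ell'|=o(m^5r)$ leave $Cm^{-1/2}r$-close to $\ell$.
\end{lemma}

The point of (a) is that $\rho$ may be smaller than $d$ by any power of $m$, for all speeds at once.

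\begin{proof}
Take $\Psi=\frac12a(z)^2|\eta|^2$ with $\eta=y-Y(z)$, where $Y=\ell$ in case (b). We cut off in $\eta$ outside the region that the rays visit, which gives the stated support and size. For a ray of energy $E$,
\[
y''=-\frac{1+|y'|^2}{2E-2\Psi}\,(\nabla_y\Psi-y'\partial_z\Psi).
\]
This is
\begin{equation}\label{ray}
\eta''+Y''=-a^2\sN\eta+\frac{(1+|y'|^2)\,aa'|\eta|^2}{2E-a^2|\eta|^2}\,y',\qquad\sN=\frac{1+|y'|^2}{2E-a^2|\eta|^2}(I+y'\otimes Y').
\end{equation}
Let $\sN_0$ be the value of $\sN$ at $\eta=0$, $y'=Y'=Y'(z_0)$. It is a constant symmetric matrix whose eigenvalues lie between two positive constants.

(a) Let $a=m^6$, except on two end intervals of length $m^{-6}$, where $a$ is switched on and off smoothly. We first build an approximate solution. Put $\eta_0=0$ and
\[
\eta_{j+1}=-m^{-12}\,\sN[\eta_j]^{-1}(Y''+\eta_j''),
\]
where $\sN[\eta_j]$ is evaluated with $a=m^6$. It is a smooth function of $(Y',\eta_j',m^6\eta_j)$. Measure derivatives in the variable $(z-z_0)/h$. In each $C^l$ norm, $h^2Y''=O(d)$, and $m^{-12}h^{-2}=m^{-6}$. By induction, in each $C^l$ norm,
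\[
\eta_j=O(m^{-6}d),\qquad\eta_{j+1}-\eta_j=O(m^{-6j-6}d).
\]
Every $\eta_j$ vanishes on the two outer thirds of the slab, where it solves \eqref{ray} exactly. On the middle third its error in \eqref{ray} is $m^{12}\sN[\eta_j](\eta_j-\eta_{j+1})$. This is at most $\rho$ for a large fixed $j$.

Let $u=\eta-\eta_j$. As long as $|u|+m^{-6}|u'|\le w/4$, we have
\[
|u''+a^2\sN_0u|\le m^{-70}(|u|+|u'|)+\rho .
\]
The equation $u''+a^2\sN_0u=0$ preserves $|u|+m^{-6}|u'|$ up to a constant factor. Indeed, its energy is conserved where $a$ is constant, and Gronwall's inequality applies on the end intervals. Duhamel's formula gives $|u|+m^{-6}|u'|\le C\rho$ throughout. In particular $|\eta|=o(w)$, and (a) follows.

(b) Let $a=m^{5+\vartheta}$, again switched on and off in end intervals of length $m^{-6}$. Consider first the linear equation $\eta''+a^2\sN_0\eta=0$. It splits into scalar equations $u''+na^2u=0$ with $n\sim1$. Across the first end interval, $u$ changes by $o(r)$ and $u'$ remains $o(m^5r)$. Between the end intervals put $I=nau^2+u'^2/a$. Then
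\[
(I+a'a^{-2}uu')'=(a'a^{-2})'uu',\qquad|uu'|\le CI .
\]
Both $\sup|a'a^{-2}|$ and $\int|(a'a^{-2})'|\,dz$ are $O(m^{-2}\log^2m)$. So $I$ is constant up to a factor $1+o(1)$, and
\[
u^2\le\frac{m^5}a\big(u(z_0)^2+o(r^2)\big),\qquad u'^2\le Cam^5r^2 .
\]
The last end interval costs a constant factor. Hence $|\eta|\le(1+o(1))r$ everywhere, and $|\eta|+m^{-6}|\eta'|\le Cm^{-1/2}r$ at the exit. The same computation bounds the linear propagator by $Cm$ in this norm. The remaining terms in \eqref{ray} are $O(m^{18}r^2)$, so they change the solution by $o(r/m)$.
\end{proof}

\begin{lemma}\label{merge}
Suppose that at $z_0$ the lines $\ell,\ell_i$ satisfy $|\ell_i-\ell|+|\ell_i'-\ell'|\le Cd$ and $|\ell_i-\ell_j|\ge cd/m$ for $i\ne j$. Let $\rho\le Cm^{-3/2}d$. There is a device of size $d$ and length $O(h)$ such that rays entering $\rho$-close to any $\ell_i$ leave $Cm^{3/4}\rho$-close to $\ell$. Each point of its support, and of these rays, is within $o(d)$ of $\ell(z)$ or within $o(d/m)$ of the convex hull of $\ell(z)$ and the $\ell_i(z)$.
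\end{lemma}

\begin{proof}
Over a length $O(h)$, relative positions of the lines change by $O(hd)=o(d/m)$. Put $\ell_i^s=\ell+s(\ell_i-\ell)$. Decrease $s$ from $1$ to $m^{5/4}\rho/d$ in a bounded number of steps $s\to\bar s$ with $\bar s\ge s/m$. In each step apply Lemma \ref{guide}(a) to all pairs $\ell_i^s,\ell_i^{\bar s}$, with $w=m^{-9/8}\bar sd$. This is allowed, since $w\ge m^{1/8}\rho$ and $m^{-6}sd=o(w)$. The tubes are disjoint, since their axes are at least $c\bar sd/(2m)$ apart.

After the last step, $|y-\ell|\le r:=Cm^{5/4}\rho=o(d)$ and $|y'-\ell'|\le Cm^6\rho=o(m^5r)$. Finish with Lemma \ref{guide}(b).
\end{proof}

\subsection{Concentrating and sorting a beam}
In Lemma \ref{merge} the spacing of the lines grows by the factor $m$, but their thickness grows only by $m^{3/4}$. We iterate this gain.

\begin{lemma}\label{conc}
Let $100\le p\le q$ be integers, and let $P(y)$ be bounded and Lipschitz, uniformly in $m$. Consider a beam with $|y'-P(y)|\le Cm^{-4q}$ at $z_0$. There are a grid of cubes of side $m^{-p}$ in the variable $y$, and a device of size $m^{-p}$ and length $O(h)$, such that most rays leave $m^{-q}$-close to the line
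\[
\ell_{\bar y}(z)=\bar y+(z-z_0)P(\bar y),
\]
where $\bar y$ is the centre of the cube in which the ray entered.
\end{lemma}

\begin{proof}
Take nested grids of sides $d_j=m^{j-4q}$, $0\le j\le4q-p$. Fix finitely many disjoint closed balls inside the open unit cube that fill all but a fraction $\e$ of it, and copy them into the finest cubes. Averaging over translations of the grids, we find one for which most rays enter in a ball.

Over a length $O(h)$, the difference $\ell_{\bar y}-\ell_{\tilde y}$ changes by $O(h|\bar y-\tilde y|)$. We can therefore apply Lemma \ref{guide}(b), with disjoint supports, to each ball and the line through its centre. The rays become $\rho_0$-close to these lines, with $\rho_0=Cm^{-1/2}d_0$.

For $j=1,\dots,4q-p$, apply Lemma \ref{merge} in each cube of side $d_j$ to merge its lines into the line through its centre. The supports are disjoint, because the centres involved are at distance at least $cd_j/m$ from the boundary of the cube. The closeness becomes $\rho_j=Cm^{3j/4-1/2}d_0$. So the hypothesis $\rho_{j-1}\le Cm^{-3/2}d_j$ holds at each step, and the last $\rho_j$ is at most $m^{-q}$.
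\end{proof}

Cubes in which no ray enters need no device. The next lemma takes rays that lie nearly in a plane, with arbitrary directions in it, and makes their direction a function of their position.

\begin{lemma}\label{sort}
Let $y=(y_1,y_2)$, $\tau=m^{-p}$ with $p\ge100$, and $q\in\mathbb N$. Consider a beam whose projection to the $(z,y_2)$-plane is $m^{-p-14q-20}$-close to a line $\ell$ at $z_0$. There is a device of size $\tau$ and length $1$, supported in a band $|y_2-\ell|\le C\tau$, such that most rays stay in this band and leave with
\[
\big|y_1'-(y_2-\ell)/\tau\big|+|y_2'-\ell'|\le Cm^{-q}.
\]
\end{lemma}

\begin{proof}
The potential will be independent of $y_1$ near each retained ray. Then $v_1=\dot y_1$ is conserved, and the preceding lemmas apply to the projection. For a ray of energy $E$, let
\[
\sigma=v_1(1+\ell'^2)^{1/2}(2E-v_1^2)^{-1/2}.
\]
This is the value of $y_1'$ when $\Psi=0$ and $y_2'=\ell'$. By \emph{level $s$} we mean the line $\ell+\tau s$.

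Suppose that at $z_1$ each ray is $\rho$-close to a level $s\in\delta\mathbb Z$ with $|\sigma-s|\le2\delta$. This holds initially, with $s=0$ and $\delta$ a constant. We describe a step that replaces $(\delta,\rho)$ by $(\delta/m,m^{13}\rho)$. Put $l=1/(4q)$ and $n=10m$. Outside the final merging, all tubes have radius $w=m^{-4}\tau\delta$.

\emph{Measuring $\sigma$.} For the rays from level $s$, put $\theta=m(y_1-sz)/(l\delta)+\theta_0$. The force during the step is $O(m^{12}\tau\delta)$, so
\[
\theta(z)=\theta(z_1)+\frac{m(\sigma-s)}{l\delta}(z-z_1)+o(1).
\]
In particular $\theta$ changes by $o(1)$ across a slab of length $h$. Averaging the explicit terms over $\theta_0\in[0,1]$, we choose $\theta_0$ so that, for most rays, $\theta(z_1)$ and $\theta(z_1+l)$ are at distance at least $c$ from $\mathbb Z$. Let $i,j$ be their integer parts, and let $\bar\imath,\bar\jmath\in\{0,\dots,n-1\}$ be the residues modulo $n$.

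In the slab starting at $z_1$, use Lemma \ref{guide}(a) in each strip $i<\theta<i+1$ to raise the level by $\delta\bar\imath/(2n)$. Cut off these potentials within $c/2$ of the integer values of $\theta$. Their size is unchanged, since the strips are much wider than $w$. In the slab starting at $z_1+l$, raise the level in the same way by a further $\delta\bar\jmath/(4n^2)$.

The new levels are $c\delta m^{-2}$ apart and determine $(s,\bar\imath,\bar\jmath)$. Since $|j-i|\le2m+2<n/2$, they also determine
\[
\bar s=s+(j-i)\delta/m\in(\delta/m)\mathbb Z,\qquad|\sigma-\bar s|\le2\delta/m .
\]
At most $7n$ triples $(s,\bar\imath,\bar\jmath)$ give the same $\bar s$.

\emph{Rearranging.} Assign to these triples distinct target levels in $[\bar s,\bar s+\delta/(4m)]$, at least $\delta/(28nm)$ apart. Join each present level to its target by a straight line across a slab of length $l$. In the first and last portions of length $h$, use Lemma \ref{guide}(a) to move the rays onto this line and off it. The displacements there are $O(m^{-3}\tau\delta)$, so the tubes are disjoint. In between there is no potential, and the lines may cross.

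\emph{Merging.} Apply Lemma \ref{merge} with $d=\tau\delta/m$ to merge the targets belonging to $\bar s$ into level $\bar s$.

The step has length $2l+O(h)$. It contains two free flights and one merging, so it multiplies $\rho$ by at most $Cm^{12+3/4}\le m^{13}$. Perform $q$ steps, discarding a fraction $\e/q$ in each, and let the rays fly to the end of the slab. The initial closeness ensures that $\rho\le Cm^{-7}\tau\delta$ throughout, which justifies every use of the two lemmas. At the end $\delta=Cm^{-q}$, and the assertion follows.
\end{proof}

\subsection{Collecting the trajectories from a segment}

\begin{proposition}\label{collector}
Fix $0<\alpha<1$ and $p\in\mathbb N$, and put $r=m^{-p}$. There is an exponent $a$, and for each $q$ there is an exponent $q'$, such that the following holds for any fixed $\Lambda$.

Let $I\subset\R^3$ be a segment of length at most $\Lambda$. Consider a finite measure on initial states $(x,v)$ such that $\operatorname{dist}(x,I)\le m^{-q'}$, $|v|\le\Lambda$, and the component of $v$ normal to $I$ has length at least $1/\Lambda$. There are a smooth potential $\Psi$, called a \emph{collector}, and at most $m^a$ half-lines, with these properties.

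{\rm(i)} $\|\Psi\|_{C^{1,\alpha}}\le1/m$. The support of $\Psi$ lies within $Cr$ of $I$, and at distance at least $r$ from the line containing $I$.

{\rm(ii)} Most trajectories leave the support for good in time $O(r)$, at the start of one of the half-lines. They then stay within $m^{-q}$ of it up to time $\Lambda$.

{\rm(iii)} By modifying $\Psi$, each half-line can be translated independently by any vector in a disc of radius $m^{-a}$ that is uniformly transversal to it. The retained states and their assignment to half-lines do not change. Each retained trajectory depends only on the translation of its own half-line.
\end{proposition}

It is essential that $a$ does not depend on $q$.

\begin{proof}
A rescaling $\Psi(x)\mapsto\Psi(x/r)$ rescales trajectories without changing their velocities. It multiplies the $C^{1,\alpha}$ norm by at most $r^{-2}$. We take $r$ as the unit of length and put $I$ on the $y_1$-axis. Divide the normal plane into four quadrants. After a suitable rotation, most normal velocities make an angle at least $c$ with the boundaries. We treat each quadrant separately, in coordinates in which it is $|y_2|<z$. Choose integers with
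\[
p_1\ge100,\qquad(1-\alpha)p_1\ge2p+14,\qquad(1-\alpha)p_2\ge2p+2p_1+16,
\]
and put $\tau=m^{-p_1-1}$.

At $z=1$ we have $y_2'=y_2+O(m^{p-q'})$. Apply Lemma \ref{conc} in the variable $y_2$, with $P(y_2)=y_2$ on $[-1,1]$ and exponent $p_1$. The projected rays become close to lines $\ell$ through the origin, at least $m^{-p_1}$ apart.

Next apply Lemma \ref{sort} to each of these lines, with the above $\tau$. The bands are disjoint and far apart compared with $\tau$. At the exit, the field $P(y)=((y_2-\ell)/\tau,\ell')$ on the bands extends to a bounded field on $\R^2$ with Lipschitz constant $C/\tau$.

Now take $r\tau$ as the unit of length and apply Lemma \ref{conc} in both variables, with exponent $p_2$. Add one slab in which Lemma \ref{guide}(a), with $w=m^{-p_2}/10$, translates each resulting line by any vector of length at most $w$. The tubes in this slab are disjoint, which gives (iii).

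The final closeness is any prescribed power of $1/m$, provided the precisions of the three stages are chosen in reverse order and $q'$ is chosen last. We install devices only where there are rays, and cut off the first two stages in $y_1$, at scale $r$, beyond the retained rays. Each device and its rays then stay in their own quadrant. By \eqref{size} and the choice of $p_1,p_2$, we have $\|\Psi\|_{C^{1,\alpha}}\le Cm^{-2}$ in the original units. The number of lines is $O(m^p(\tau m^{-p_2})^{-2})$, so $a=p+2p_1+2p_2+3$ suffices.
\end{proof}

\section{Instability}\label{s5}

\subsection{The Duhamel series and a growing model}
Let $\Phi$ be admissible. Let $U_\Phi(T)$ be the solution operator of $\cT f+e^{-\Phi}Lf=0$, conjugated by $v\mapsto-v$. The conjugation changes no norms and lets us follow trajectories forward.

Fix $T$ and $(x_0,v_0)$. A \emph{history} is a sequence $\xi=(t_i,v_i)_{1\le i\le n}$ with $n\ge0$ and $0=t_0<t_1<\dots<t_n<t_{n+1}=T$. Its \emph{path} $Z(t)=(X(t),V(t))$ starts at $(x_0,v_0)$ and follows the flow, except that the velocity is reset to $v_i$ at time $t_i$. The part between $t_j$ and $t_{j+1}$ is the $j$-th \emph{flight}. Let $d\xi$ be Lebesgue measure, summed over $n$. Iterating Duhamel's formula gives
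\begin{equation}\label{series}
U_\Phi(T)g(x_0,v_0)=\int W_\Phi\,g(Z(T))\,d\xi,
\end{equation}
where
\[
W_\Phi=e^{-\int_0^T\nu_E(Z(t))dt}\prod_{i=1}^ne^{-\Phi(X(t_i))}k(V(t_i-),v_i).
\]
The terms with $n$ collisions have total variation at most $(CT)^n/n!$. Moreover, $W_\Phi\in L^1(d\xi)$ depends continuously on $(x_0,v_0)$ and on $\Phi$ in the $C^1$ topology. To see this, replace one factor at a time and use the continuity of $v\mapsto k(v,\cdot)\in L^1$. So for bounded continuous $g$, the expression \eqref{series} is continuous in $(x_0,v_0,\Phi)$.

For a compact set $\cS\subset\T^3$, let $\cH(\cS)$ be the infimum of $\sum r_i^2$ over all covers of $\cS$ by balls of radii $r_i$. Given a continuous $\chi:[-1,1]\to[-1,1]$, define, using the paths of the zero potential,
\[
\zeta_\cS(\xi)=\mathbf 1_{\{X([0,T])\cap\cS=\emptyset\}}\prod_{i=1}^n\chi(\hat v_{i-1}\cdot\hat v_i),\qquad G_\cS(T)g=\int\zeta_\cS W_0\,g(Z(T))\,d\xi .
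\]
This is the semigroup with absorption on $\cS$ in which $K$ is replaced by the operator $K_\chi$ with kernel $\chi(\hat v\cdot\hat u)k(v,u)$.

\begin{lemma}\label{model}
There are $\chi$ and $\lambda_*,\eta_*>0$ such that $\|G_\cS(T)\|_{L^\infty\to L^\infty}\ge e^{\lambda_*T}$ for all $T$, whenever $\cH(\cS)<\eta_*$.
\end{lemma}

\begin{proof}
Let $\psi=|v|\sqrt\mu$. Then $(K_\chi\psi,\psi)=\int_{-1}^1\chi(s)\varkappa(s)\,ds$ for a fixed $\varkappa\in L^1$. For $\chi(s)=s$ this equals $(\nu\psi,\psi)>0$, because the components of $v\sqrt\mu$ lie in $\ker L$. Hence $\int|\varkappa|>(\nu\psi,\psi)$, and we can choose $\chi$ with $(K_\chi\psi,\psi)>(\nu\psi,\psi)$. Since $K_\chi$ is compact and self-adjoint, $K_\chi-\nu$ has an eigenvalue $2\lambda_*>0$.

Let $\tau(x,v)$ be the first time at which $x+tv\in\cS$. For $\operatorname{Re}\lambda>0$, define on $L^2_{x,v}$
\[
\mathcal B_\cS(\lambda)g=\int_0^{\tau}e^{-(\lambda+\nu)t}(K_\chi g)(x+tv,v)\,dt .
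\]
On the Fourier mode $j\in\mathbb Z^3$, the operator $\mathcal B_\emptyset(\lambda)$ is $(\lambda+\nu-2\pi ij\cdot v)^{-1}K_\chi$. The multiplier tends strongly to zero as $|j|\to\infty$, so $\mathcal B_\emptyset(\lambda)$ is compact. With $c=\frac12\inf\nu$, the same is true of
\[
\mathcal B_*g=\int_0^\infty\!\!\int e^{-ct}|k(v,u)|\,g(x+tv,u)\,du\,dt .
\]
We have $|(\mathcal B_\emptyset-\mathcal B_\cS)g|\le e^{-c\tau}\mathcal B_*|g|$. The set $\{|v|\le\Lambda,\ \tau\le\Lambda\}$ has measure at most $C_\Lambda\cH(\cS)$. Thus multiplication by $e^{-c\tau}$ tends strongly to zero as $\cH(\cS)\to0$. By compactness, $\mathcal B_\cS\to\mathcal B_\emptyset$ in norm, uniformly in $\lambda$.

The operator $I-\mathcal B_\emptyset(\lambda)$ is invertible for large $\lambda$ and is not invertible at $2\lambda_*$. By the analytic Fredholm theorem, it is invertible on a circle about $2\lambda_*$ of radius less than $\lambda_*$. For small $\cH(\cS)$, the inverses of $I-\mathcal B_\cS$ are uniformly bounded on this circle. If they existed throughout the disc, the maximum principle would give the same bound at the centre. Then $I-\mathcal B_\emptyset(2\lambda_*)$ would be invertible, which is false.

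As $I-\mathcal B_\cS$ is Fredholm of index zero, there are therefore $g\ne0$ and $\lambda$ with $\operatorname{Re}\lambda\ge\lambda_*$ and $g=\mathcal B_\cS(\lambda)g$. The function $e^{\lambda t}g$ satisfies Duhamel's equation for $G_\cS$. Hence $\|G_\cS(T)\|_{L^2\to L^2}\ge e^{\lambda_*T}$. Finally, the adjoint of $G_\cS(T)$ is its conjugate by $v\mapsto-v$. Its norms on $L^1$ and $L^\infty$ thus agree, and the Riesz--Thorin theorem completes the proof.
\end{proof}

\subsection{Separation of collision histories}
We now realize $G_\cS$ by a potential. The set $\cS$ will contain the supports of the potentials already constructed. Throughout this subsection $T$ is fixed.

\begin{lemma}\label{generic}
Let $\Phi$ be smooth and vanish outside $\cS$. There are potentials $\Phi_*$ with the same properties, arbitrarily close to $\Phi$ in $C^\infty$, such that $t\mapsto X(t)$ is injective for almost every $(x_0,v_0,\xi)$.
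\end{lemma}

\begin{proof}
Let $\mathcal O$ be the interior of $\cS$. Take $\phi_l\in C_c^\infty(\mathcal O)$ whose span is $C^1$-dense in $C_c^\infty(\mathcal O)$, with $\|\phi_l\|_{C^l}\le\e2^{-l}$. We show that $\Phi_*=\Phi+\sum s_l\phi_l$ works for almost every $s\in[-1,1]^{\mathbb N}$. All derivatives of $\Phi_*$ vanish outside $\mathcal O$.

For each $s$, by Liouville's theorem, we may discard the null set of paths on which the velocity vanishes, or reverses direction at a collision, or on which a flight contains a closed straight line of $\T^3$. The remaining paths are locally injective. If such a path is not injective, it has a first self-intersection $X(t')=X(t'')$, with $t'<t''$. Let $t_j<t''\le t_{j+1}$, and consider the portion $\max\{t',t_j\}<t<t''$. We find three parameters with respect to which $X(t'')-X(t')$ has invertible derivative.

If the portion avoids $\mathcal O$, it is straight, and so $t'<t_j$. The components of $v_j$ then serve.

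Otherwise, take a ball in $\mathcal O$ that meets $X([0,t''])$ only in a short arc of this portion. Let $\eta$ solve $\ddot\eta+\nabla^2\Phi_*\eta=0$, with an arbitrary value of $\eta(t'')$ and with $V\cdot\dot\eta+\nabla\Phi_*\cdot\eta=0$. Cut off $\eta$ within the arc, so that it vanishes at earlier times. Then $\mathsf f=\ddot\eta+\nabla^2\Phi_*\eta$ is supported in the arc, and
\[
\int\mathsf f\cdot V\,dt=\big[V\cdot\dot\eta+\nabla\Phi_*\cdot\eta\big]=0 .
\]
Hence $\mathsf f=-\nabla\phi(X)$ for a smooth $\phi$ supported in the ball. The derivative of $X(t'')-X(t')$ in the direction $\phi$ is $\eta(t'')$. By density, three of the $s_l$ serve.

Extend the two flights containing $t'$ and $t''$ smoothly in time. Near the given configuration, with all other parameters fixed, the equation $X(t')=X(t'')$ defines a surface in the five-dimensional space of $t',t''$ and the three parameters. Its projection to the three parameters is null. Countably many such neighbourhoods cover all configurations, and Fubini's theorem concludes the proof.
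\end{proof}

\begin{proposition}\label{tree}
Let $\Phi_*$ be as in Lemma \ref{generic}. For almost every $(x_0,v_0)$ with $x_0\notin\cS$, and for all $\alpha<1$ and $\e>0$, there are a smooth $\Psi$ and a continuous $\zeta:\T^3\to[-1,1]$ such that
\[
\|\Psi\|_{C^{1,\alpha}}+\cH(\operatorname{supp}\Psi)+\int|W_{\Phi_*}|\,\big|\zeta(X(T))-\zeta_\cS(\xi)\big|\,d\xi\le\e .
\]
Here $X$ is the path in the potential $\Phi_*+\Psi$.
\end{proposition}

\begin{proof}
We shall discard, finitely many times, sets of histories of arbitrarily small measure for $|W_{\Phi_*}|\,d\xi$.

\emph{Step 1: reference paths.} In this step all paths are those of $\Phi_*$. Let $J=J(\xi)$ be the largest $j\le n$ such that the path avoids $\cS$ on $[0,t_j]$. For $j\le J$, let $\sL_j$ be the half-line from $X(t_j)$ in the direction $v_j$, stopped if it reaches $\cS$.

For almost every $(x_0,v_0,\xi)$, the half-line $\sL_j$ does not intersect itself, and the path meets it only while running along it in the $j$-th flight. For the part of $\sL_j$ that the path traverses, this is injectivity. For the part beyond $X(t_{j+1})$, recall that the directions in which a rectifiable curve is seen from a point form a null set. This applies directly to the earlier flights, which do not depend on $v_j$. It applies to the later flights once $X(t_{j+1})=x_0+\sum_{i\le j}(t_{i+1}-t_i)v_i$ replaces $x_0$ as an independent variable.

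Fix $(x_0,v_0)$ for which these properties hold for almost every $\xi$. After discarding, we may assume that
\[
n\le n_0,\qquad\Lambda^{-1}\le|v_j|\le\Lambda,\qquad|v_j\times\hat v_{j-1}|\ge\Lambda^{-1},\qquad t_{j+1}-t_j\ge\Lambda^{-1}.
\]
For a half-line $\sL$, let $\sL^c$ be the segment that starts at arclength $c$ and ends at arclength $\Lambda T+1-c$, or earlier if the distance to $\cS$ drops to $c$. Discard more histories and choose $c>0$ small, so that the following hold for $j\le J$. The point $X(t_j)$ is at distance at least $10c$ from $\cS$. If the path avoids $\cS$ up to $t_{j+1}$, then $X(t_{j+1})\in\sL_j^{3c}$. Distinct lifts of $\sL_j^c$ to $\R^3$ are a fixed distance apart. Finally:

\smallskip
$(*)$ The path keeps a fixed positive distance from $\sL_j^c$, except while it runs along $\sL_j$ and, if $j<J$, for a short time after $t_{j+1}$, when it is moving away transversally.
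\smallskip

\emph{Step 2: scales.} Let $p_0=2$, let $a_j$ be the exponent given by Proposition \ref{collector} for $p_j$, and put
\[
p_{j+1}=p_j+8(a_0+\dots+a_j),\qquad r_j=m^{-p_j},\qquad d_j=\sqrt{r_j}.
\]
Then choose $\rho_j=m^{-q_j}$ backwards. Take $q_{n_0}=p_{n_0}+1$, and let $q_j\ge q_{j+1}$ be an exponent $q'$ for $p=p_j$ and $q=q_{j+1}$.

\emph{Step 3: the tree.} We construct families $\cI_j$ of at most $m^{a_0+\dots+a_{j-1}}$ oriented segments, for $j\le n_0$. The potential $\Phi_j$ is $\Phi_*$ plus a collector of radius $r_i$ around each member of $\cI_i$, for all $i<j$. Since $\|\Phi_j-\Phi_*\|_{C^1}=O(1/m)$, its paths are uniformly $o(1)$-close to the reference paths. For every retained history and every $i\le j$, we require the following in the potential $\Phi_j$.

(1) If $i\le J$, the history is assigned a segment $I_i=\sL^{2c}\in\cI_i$, where $\sL$ is a half-line $o(1)$-close to $\sL_i$ in starting point and direction. If $i\ge1$, the $i$-th flight first crosses the collector of $I_{i-1}$. The flight then stays within $\rho_i$ of $\sL$, until it ends or meets $\cS$.

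(2) The whole path stays at distance at least $(1-o(1))d_i$ from every member of $\cI_i$ not assigned to it.

(3) Each member of $\cI_i$ is at distance at least $d_i$ from all other members of $\cI_0,\dots,\cI_i$.

A collector vanishes within $r_i$ of its axis, and $\rho_i<r_i$. So by (1), (2) and $(*)$, a retained path meets collectors only in the crossings listed in (1).

For $j=0$ take $\cI_0=\{\sL_0^{2c}\}$. Assume that the construction has reached $j<n_0$. For each $I\in\cI_j$, consider the retained histories with $J>j$ and $I_j=I$. Their points $X(t_{j+1})$ lie within $\rho_j$ of $I$. Apply Proposition \ref{collector} to the induced measure on $(X(t_{j+1}),v_{j+1})$, and discard the histories that are not collected. The new collectors embed disjointly in $\T^3$. Near each of these starting points no other potential is present.

A path with $J\le j$ is unchanged. A collected path leaves its new collector with position and velocity changed by $O(r_j)$. After that, the old path moves in the fixed smooth potential $\Phi_*$ alone, and so does the new one until it meets a collector. By Gronwall's inequality they remain $O(r_j)$-close until then. Since $r_j=o(d_i)$ for $i\le j$, properties (2) and $(*)$ show that the new path meets no further collector, and that (2) persists for $i\le j$.

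Choose the translations in Proposition \ref{collector}(iii) independently and uniformly. Let $\cI_{j+1}$ consist of the segments $\sL^{2c}$ of the half-lines in use. Then (1) holds for $i=j+1$. A fixed curve of bounded length comes within $d_{j+1}$ of a given new segment with probability at most $Cd_{j+1}m^{2a_j}$, as one sees by projecting along the segment. A retained path is independent of the translation of every half-line except its own. Thus the expected measure of the histories violating (2), and the probability that (3) fails, are both at most
\[
Cm^{2(a_0+\dots+a_j)}\,d_{j+1}\,m^{2a_j}\le Cm^{-p_j/2}.
\]
Fix translations for which (3) holds and (2) fails only on a set of measure $o(1)$. Discard that set. This completes the induction.

\emph{Step 4: the signs.} Let $\Psi=\Phi_{n_0}-\Phi_*$. Then $\|\Psi\|_{C^{1,\alpha}}=O(1/m)$ and $\cH(\operatorname{supp}\Psi)\le C\sum_jr_j\,\#\cI_j=o(1)$.

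Each $I\in\cI_j$ has a unique chain of ancestors. Let $e_0,\dots,e_j$ be the directions along this chain, ending with that of $I$. Put $\zeta=\prod_{i=1}^j\chi(e_{i-1}\cdot e_i)$ within $\rho_j$ of $I$, and cut it off continuously to zero at distance $2\rho_j$. By (3), these neighbourhoods are disjoint.

If the reference path of a retained history avoids $\cS$, then $X(T)$ is within $\rho_n$ of $I_n$, and $e_i=\hat v_i+o(1)$. So $\zeta(X(T))=\zeta_\cS(\xi)+o(1)$. If the reference path meets $\cS$, then (2) and $(*)$ give $\zeta(X(T))=0=\zeta_\cS(\xi)$. Taking $m$ large proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\emph{Step 1: the potential.} Fix $\alpha_n\uparrow1$ with $\alpha_1=\alpha$. We construct smooth potentials $\Phi^n$ vanishing outside compact sets $\cS_n$ with $\cH(\cS_n)<\eta_*$. Start with $\Phi^0=0$ and $\cS_0=\emptyset$.

Given $\Phi^{n-1}$, replace it by a nearby $\Phi_*$ from Lemma \ref{generic}, with $T=n$. By Lemma \ref{model} and a.e.\ approximation, there is a continuous $g$ with $|g|\le1$ and $|G_{\cS_{n-1}}(n)g|>\frac12e^{\lambda_*n}$ on a set of positive measure. Choose a point of this set at which Proposition \ref{tree} applies. Where $\zeta_{\cS_{n-1}}\ne0$, the paths and weights of $\Phi_*$ are those of the zero potential. Hence at this point, by \eqref{series},
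\[
U_{\Phi_*+\Psi}(n)(\zeta g)\longrightarrow G_{\cS_{n-1}}(n)g\qquad\text{as }\e\to0 .
\]
Put $\Phi^n=\Phi_*+\Psi$, $\cS_n=\cS_{n-1}\cup\operatorname{supp}\Psi$ and $g_n=\zeta g$. For small $\e$ we have $|U_{\Phi^n}(n)g_n|>\frac12e^{\lambda_*n}$ at the chosen point. The increment $\Phi^n-\Phi^{n-1}$ is as small as we like in $C^{1,\alpha_n}$.

Let the increments decrease so fast that $\Phi=\lim\Phi^n$ exists in every $C^{1,\alpha_n}$, and
\[
\|\Phi-\Phi^n\|_{C^1}\exp\{n(1+\|\nabla^2\Phi^n\|_{L^\infty})\}\to0 .
\]
By Gronwall's inequality, every characteristic of $\Phi$ is the limit of the characteristics of $\Phi^n$ from the same point. So $\Phi$ is admissible. By the continuity of \eqref{series}, we can also arrange that each of the strict inequalities above persists for $\Phi$. Since $U_\Phi(n)g_n$ is continuous,
\begin{equation}\label{growth}
\|U_\Phi(n)\|_{L^\infty\to L^\infty}\ge\tfrac12e^{\lambda_*n}\qquad\text{for all }n .
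\end{equation}

\emph{Step 2: weights.} We now undo the reflection in $v$ and write $U(t)$ for the linear solution operator. Let $U_0(t)$ be the solution operator of $\cT+\nu_E$, and let $K_E=e^{-\Phi}K$. For an integer $l\ge\beta$, with convolutions in time,
\[
U=\sum_{j<l}U_0*(K_EU_0)^{*j}+U*(K_EU_0)^{*l}.
\]
By \eqref{grad}, $(K_EU_0)^{*l}(t)$ maps $L^\infty$ into the weighted space, with exponentially decaying norm. Subexponential growth of $U(t)$ for $\|\cdot\|_\beta$ would thus contradict \eqref{growth}. So $U:=U(1)$ has spectral radius $r_*>1$ for this norm. Below, $\|U^j\|$ is the corresponding operator norm.

\emph{Step 3: the nonlinear equation.} By Theorem \ref{local}, small data give solutions on $[0,1]$ with $\|f(t)\|_\beta\le C\|f_0\|_\beta$. We have $\br v^\beta|\Gamma(f,f)|\le C\nu\|f\|_\beta^2$, and the damping in $U_0$ absorbs the factor $\nu$. Duhamel's formula for \eqref{feq} and Gronwall's inequality give
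\begin{equation}\label{quad}
\|f(1)-Uf_0\|_\beta\le C\|f_0\|_\beta^2 .
\end{equation}
Choose $\varrho$ with $1<\varrho<r_*<\varrho^2$. Since $\varrho^{-j}\|U^j\|\to\infty$, there are infinitely many $n$ such that
\[
\|U^j\|\le\varrho^{j-n}\|U^n\|\qquad(0\le j\le n).
\]
For such an $n$, splitting a near maximizer into positive and negative parts gives $g\ge0$ with $\|g\|_\beta\le1$ and $\|U^ng\|_\beta\ge\frac13\|U^n\|$. Fix a small $\delta>0$ and put $\e=4\delta/\|U^n\|\le4\delta\varrho^{-n}$.

By the implicit function theorem, there is $\phi\in\cN$ of size $O(\e)$ such that
\[
F_0=\mu_Ee^{-\phi}+\e\sqrt{\mu_E}\,g\ge0
\]
satisfies \eqref{norm}. Then $f_0=\e(g-\Pi g)+O(\e^2)$ in the weighted norm, where $\Pi$ is the $L^2$ projection onto $\sqrt{\mu_E}\,\cN$. Note that $U\Pi=\Pi$ and $\sum_j\varrho^{-2j}\|U^j\|<\infty$. Induction on $i\le n$, using \eqref{quad}, shows that the solution exists up to time $i$, that $\|f(i)\|_\beta\le C\delta\varrho^{i-n}$, and that
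\[
\|f(i)-\e(U^ig-\Pi g)\|_\beta\le C\delta^2\sum_{j=0}^i\|U^{i-j}\|\varrho^{2(j-n)}\le C\delta^2\varrho^{2(i-n)}.
\]
The induction closes for a small $\delta$ independent of $n$. Therefore $\|f(n)\|_\beta\ge\frac43\delta-C\e-C\delta^2\ge\delta$ for large $n$, while $\|f_0\|_\beta\le C\e\to0$. \qed

\section{Appendix}

The local theory follows \cite{DHWY,WW} and needs no derivative of the flow.

\begin{theorem}[Local existence]\label{local}
Let $\Phi$ be admissible, $|\Phi|\le M$, $\beta>3$ and $\delta\in(0,1]$. There are $C_0\ge1$ and $c_0>0$, depending only on $B,\beta,M$, with the following property. If $F_0\ge0$ and $\|f_0\|_\beta<\infty$, then \eqref{RS} has a unique mild solution on $[0,c_0/(1+\|f_0\|_\beta)]$, and $\|f(t)\|_\beta\le C_0\|f_0\|_\beta$. It satisfies the conservation laws and \eqref{ent}.
\end{theorem}

\begin{proof}
The iterates \eqref{picard} have $R[f^j]\ge0$. By \eqref{RSb},
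\[
\|f^{j+1}(t)\|_\beta\le C\|f_0\|_\beta+C\int_0^t(\|f^j\|_\beta+\|f^j\|_\beta^2)\,ds .
\]
So they obey the stated bound on the stated interval. For their differences we use the weight $\beta-1>2$, which absorbs the factor $\nu$ in \eqref{RSb}. By \eqref{grad} and \eqref{gain},
\[
\|(f^{j+1}-f^j)(t)\|_{\beta-1}\le C(1+\|f_0\|_\beta)\int_0^t\|f^j-f^{j-1}\|_{\beta-1}\,ds .
\]
Hence the iterates converge to a mild solution. The same estimate for two solutions gives uniqueness.

Each $\phi\in\cN$ is a collision invariant and is constant along the measure preserving flow. This gives the conservation laws. For the entropy, put $G=F+\e\mu_E$, so that $\cT G=Q(F,F)$ and $|\log(G/\mu_E)|\le C(|\log\e|+\br v^2)$. The chain rule along characteristics gives
\[
\cE(G(t))-\cE(G(0))=\int_0^t\!\!\iint Q(G,G)\log G\,dv\,dx\,ds+O(\e|\log\e|).
\]
Symmetrize the integral, use $\frac14(a-a')\log(a/a')\ge(\sqrt a-\sqrt{a'})^2$, and let $\e\to0$. This yields \eqref{ent}.
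\end{proof}

\begin{thebibliography}{99}

\bibitem{Asano} K. Asano, \emph{Almost transversality theorem in the classical dynamical system}, J. Math. Kyoto Univ. 34 (1994), 87--94.

\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio, G. Stefani, \emph{Existence and stability of weak solutions of the Vlasov--Poisson system in localized Yudovich spaces}, arXiv:2306.00523.

\bibitem{DL} R.J. DiPerna, P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, Arch. Ration. Mech. Anal. 225 (2017), 375--424.

\bibitem{DKL} R. Duan, G. Ko, D. Lee, \emph{The Boltzmann equation with large-amplitude initial data and specular reflection boundary condition}, arXiv:2011.01503.

\bibitem{DW} R. Duan, Y. Wang, \emph{The Boltzmann equation with large-amplitude initial data in bounded domains}, Adv. Math. 343 (2019), 36--109.

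\bibitem{Glassey} R.T. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia, 1996.

\bibitem{Guo1} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010), 713--809.

\bibitem{Guo2} Y. Guo, \emph{Bounded solutions for the Boltzmann equation}, Quart. Appl. Math. 68 (2010), 143--148.

\bibitem{Haj} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{HJKLP} L. He, J.-C. Jiang, J. Kim, D. Lee, S. Park, \emph{A kinetic concentration criterion for large-data Boltzmann dynamics}, arXiv:2610.12093.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Iac} M. Iacobelli, \emph{A new perspective on Wasserstein distances for kinetic problems}, Arch. Ration. Mech. Anal. 244 (2022), 27--50.

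\bibitem{Kim} C. Kim, \emph{Boltzmann equation with a large potential in a periodic box}, Comm. Partial Differential Equations 39 (2014), 1393--1423.

\bibitem{KL} J. Kim, D. Lee, \emph{On the large amplitude solution of the Boltzmann equation with large external potential and boundary effects}, arXiv:2409.16814.

\bibitem{Len} A. Lenard, \emph{Adiabatic invariance to all orders}, Ann. Physics 6 (1959), 261--276.

\bibitem{Miot} E. Miot, \emph{A uniqueness criterion for unbounded solutions to the Vlasov--Poisson system}, Comm. Math. Phys. 346 (2016), 469--482.

\bibitem{RU} H. Rubin, P. Ungar, \emph{Motion under a strong constraining force}, Comm. Pure Appl. Math. 10 (1957), 65--87.

\bibitem{WW} G. Wang, Y. Wang, \emph{Global stability of Boltzmann equation with large external potential for a class of large oscillation data}, J. Differential Equations 267 (2019), 3610--3645; arXiv:1811.06153.

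\end{thebibliography}
\end{document}
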